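\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\red}[1]{\stackrel{#1}{\twoheadrightarrow}}
\newcommand{\Time}{\mathit{Time}}
\newcommand{\cod}[1]{\ulcorner #1\urcorner}
\newcommand{\var}{{\blacktriangleright}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\Run}{\mathsf{run}}
\newcommand{\Read}{\mathsf{read}}
\newcommand{\Left}{\mathsf{left}}
\newcommand{\Wind}{\mathsf{wind}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\qi}{q_{\mathit{init}}}
\newcommand{\qf}{q_{\mathit{fin}}}
\newcommand{\M}{\mathcal{M}}

\title{\bf A Short Proof of Invariance\\ for the Difference Cost Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The difference cost model of Dal Lago and Martini charges a step of weak
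call-by-value reduction with the growth it causes in the term, and always with
at least one unit. They proved that, under this model, the lambda-calculus and
Turing machines simulate each other with polynomial overhead in time. We give a
short, self-contained proof. In one direction, a Turing machine, together with
its input and output, is written as a table of equations that copy no data, and
a single lemma implements all such equations at constant cost. In the other,
a redex is a pattern of three adjacent blocks in the prefix code of a term, and
one scan finds the blocks. The first simulation has linear overhead, as in the
original. The second evaluates a term of cost $T$ in $O(T^2\log T)$ steps,
where the original bound is $O(T^4)$.
\end{abstract}

\section{Introduction}

A model of computation is useful to complexity theory only once we know what
its steps cost. The accepted test for a proposed cost is the time part of the
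\emph{invariance thesis}~\cite{vEB90}:
\begin{quote}
\emph{The model and Turing machines should be able to simulate one another,
with running times that are polynomially related.}
\end{quote}
For the lambda-calculus the obstacle is copying. If
$D\equiv\lambda x.\lambda y.yxx$, then $n$ nested applications of $D$ to a value
reach a normal form in $n$ steps, and that normal form has more than $2^n$
symbols. A machine that has to print its result cannot keep pace with the number
of steps.

Dal Lago and Martini~\cite{DLM05,DLM08} answered this for weak call-by-value
reduction by giving a step $M\to N$ the cost $\max\{1,|N|-|M|\}$. They define
$\Time(M)$ as $|M|$ plus the cost of reducing $M$ to normal form, and show that
it does not depend on the order of reduction. Their invariance theorem has two
halves:
\begin{itemize}
\item a string function that a Turing machine computes in time $g$ is computed
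  by a lambda-term, on Scott-encoded strings, at cost $O(g)$;
\item one fixed Turing machine computes the normal form of any normalizing term
  $M$, open or closed, in $O(\Time(M)^4)$ steps.
\end{itemize}
We prove both halves, with the same calculus, cost and encodings of inputs and
outputs (Theorems~\ref{thm:tm} and~\ref{thm:eval}). No result from the
literature is assumed.

Each half rests on one observation. The first is that loading the input, making
a transition and extracting the output all consist in moving single letters
between stacks. One small table of equations therefore describes all three, and
only one lambda-term reduction has to be checked. The second is that the
$\lambda$-depth of the symbols of a term tells us both where its redexes are
and where their arguments must go. One scan computes all the depths, and the
rest of a reduction step is copying.

\subsection{Previous Work}

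The encoding of Turing machines in~\cite{DLM05} uses a fixed-point operator and
five lemmas, on concatenation, change of alphabet, initial configurations,
final configurations and transitions. Each is proved by following the reductions
of purpose-built terms. The reference encoding today, and the simplest we know
of, is the version by Dal Lago and Accattoli~\cite{DLA17}. It keeps that
architecture, with six separately verified terms in continuation-passing style.
It is reused in~\cite{FKR20} and adapted to logarithmic space in~\cite{ADLV23}.
Here Lemma~\ref{lem:eq} and Table~\ref{tab:tm} replace all these terms. We need
no concatenation or conversion routine, no continuations, and no codes for
letters, states or configuration tuples. The earlier constructions also convert
the whole input before starting, which adds a cost linear in its length. Ours
reads the input on demand, so the bound $O(g)$ needs no assumption that $g$ is
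at least linear.

The ingredients of Lemma~\ref{lem:eq} are known. Dal Lago and
Martini~\cite{DLM12} simulate every orthogonal constructor rewrite system with
a constant number of beta steps per rule, using Scott's encoding~\cite{Wad80}
and mutual recursion by self-application. Our lemma is essentially the flat,
non-duplicating case of that result. In this case the proof takes a few lines,
and it bounds the difference cost as well as the number of steps. That only
recursion needs to duplicate anything is remarked in~\cite{DLA17}. Treating a
tape as two stacks is textbook material~\cite{HU79}.

In the other direction, \cite{DLM05} describes informally a machine with nine
tapes, which parses the term with two stacks and a counter. Forster, Kunze and
Roth~\cite{FKR20} evaluate closed terms by compiling them to bracketed postfix
programs, running these on an abstract substitution machine, and implementing
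that machine on tapes. Like both, we substitute eagerly and never renumber a
de~Bruijn index. We keep the code and the step-by-step plan of~\cite{DLM05}.
Our simplification is Lemma~\ref{lem:blocks}, which leaves the machine with one
stack of numbers and needs no intermediate language.

When results may be returned in shared form, the bare number of beta steps is
itself an invariant measure~\cite{BG95,SGM02,DLM12}; a mechanised proof is
in~\cite{FKSW21}. These results use closures or graphs, which the difference
model lets us avoid. Finally, Proposition~\ref{prop:unique} is the familiar
random descent argument, which goes back to Newman~\cite{New42};
see~\cite{vOT16} for general measures on reductions.

\section{Syntax}

We work in the pure untyped lambda-calculus, up to renaming of bound variables.
Terms may be open, and substitution avoids capture.

\begin{definition}
\emph{Terms} and \emph{values} are given by
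\[
M::=x\mid\lambda x.M\mid MM,\qquad V::=x\mid\lambda x.M .
\]
The \emph{length} $|M|$ is the number of nodes in the syntax tree of $M$.
A \emph{redex} of $M$ is an occurrence of a subterm $(\lambda x.P)V$ that lies
under no abstraction. We write $M\to N$ if $N$ results from \emph{contracting}
one redex of $M$, that is, replacing it by $P\{V/x\}$. A term with no redex is
a \emph{normal form}.
\end{definition}

The two immediate subterms of a redex are values, so any application strictly
inside a redex lies under an abstraction. Hence \emph{distinct redexes of a term
are disjoint}. Contracting one leaves the other intact, and the two orders of
contraction give the same term.

\section{The Time Measure}

\begin{definition}
The \emph{cost} of a step $M\to N$ is $\max\{1,|N|-|M|\}$. We write
$M\red{c}N$ if some sequence of steps, possibly empty, leads from $M$ to $N$
and has total cost $c$.
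\end{definition}

The cost of a step depends only on the redex contracted, and not on its
context. Call the step \emph{affine} if its redex is $(\lambda x.P)V$ with $x$
occurring free at most once in $P$. Such a step shortens the term, so
\emph{an affine step costs $1$}, however large $V$ is.

\begin{proposition}[Uniqueness of Cost]\label{prop:unique}
Let $M\red{c}N$ with $N$ a normal form. If $M\red{d}L$, then $d\le c$ and
$L\red{c-d}N$.
\end{proposition}
\begin{proof}
It suffices to treat a single step $M\to L$ of cost $d$, and then iterate. We
use induction on $c$. Since $M$ is not normal, the reduction to $N$ has a first
step $M\to M'$, of cost $e\ge1$, and $M'\red{c-e}N$. If the two steps contract
the same redex, we are done. Otherwise the redexes are disjoint, so there are
steps $M'\to P$ of cost $d$ and $L\to P$ of cost $e$. The induction hypothesis
for $M'$ gives $d\le c-e$ and $P\red{c-e-d}N$. Hence $L\red{c-d}N$.
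\end{proof}

Costs are positive. So if $M$ has a normal form, then every reduction from $M$
is finite, and all maximal ones end in the same term and have the same cost.
This justifies the following definition from~\cite{DLM05}.

\begin{definition}[Difference cost model]
If $M\red{c}N$ with $N$ a normal form, then $\Time(M)=|M|+c$. If $M$ has no
normal form, then $\Time(M)=\infty$.
\end{definition}

\section{Simulating Turing Machines by Equations}

For an ordered alphabet $A=\{a_1,\dots,a_n\}$ and a value $V$, Scott's
constructors are the values
\[
\nil_A\equiv\lambda x_1\dots x_n y.\,y,\qquad
(a_j:_AV)\equiv\lambda x_1\dots x_n y.\,x_jV,
\]
where the bound variables are fresh. Strings over $A$ are encoded as closed
values by $\cod{\varepsilon}_A\equiv\nil_A$ and
$\cod{au}_A\equiv(a:_A\cod{u}_A)$. We first show that functions on these
values can be defined by cases and recursion at constant cost per call, provided
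that no data are copied.

\begin{definition}
An \emph{affine system} has finitely many variables $f_1,\dots,f_m$, called
\emph{names}. Each name $f$ comes with its own alphabet $A=\{a_1,\dots,a_n\}$,
its own nonempty list of variables $\vec y=y_1\dots y_k$, and $n+1$ equations
\[
f\,(a_j:_Ax)\,\vec y=R_j\quad(1\le j\le n),\qquad\qquad
f\,\nil_A\,\vec y=R_0 .
\]
We call $x,y_1,\dots,y_k$ \emph{data variables}. Each right side is a term whose
free variables are names or data variables of its left side, and in which each
data variable occurs at most once.
\end{definition}

\begin{lemma}[Solving Affine Systems]\label{lem:eq}
For every affine system there are closed terms $F_1,\dots,F_m$ and a constant
$K$ with the following property. In any equation, substitute $F_1,\dots,F_m$
for the names and any closed values for the data variables. Then the left side
reduces to the right side at a cost between $1$ and $K$.
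\end{lemma}
\begin{proof}
Let $R^\circ$ be $R$ with every name $f_h$ replaced by $f_hf_1\dots f_m$. If
$f_h$ has the equations displayed above, put
\begin{align*}
W_h&\equiv\lambda f_1\dots f_m.\,\lambda s.\,
  s\,(\lambda x\vec y.R_1^\circ)\dots(\lambda x\vec y.R_n^\circ)\,
  (\lambda\vec y.R_0^\circ),\\
F_h&\equiv W_hW_1\dots W_m .
\end{align*}
The $W_h$ are closed values, and substituting them for the names turns
$R^\circ$ into $R\{\vec F/\vec f\}$. So $F_h$ reduces in $m$ steps, of some
fixed total cost $c_h$, to $\lambda s.sB_1\dots B_nB_0$, where
$B_j\equiv\lambda x\vec y.R_j\{\vec F/\vec f\}$ for $j\geq1$ and
$B_0\equiv\lambda\vec y.R_0\{\vec F/\vec f\}$ are closed values.
For closed values $X$ and $\vec Y$ we then have
\[
F_h\,(a_j:_AX)\,\vec Y
\;\red{c_h+1}\;(a_j:_AX)\,B_1\dots B_nB_0\,\vec Y
\;\red{n+1}\;B_j\,X\,\vec Y
\;\red{k+1}\;R_j\{\vec F/\vec f,\,X/x,\,\vec Y/\vec y\},
\]
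because every step after the first $m$ is affine. The equation for $\nil_A$ is
handled in the same way, with $B_0\vec Y$ in place of $B_jX\vec Y$. Take $K$ to
be the largest value of $c_h+n+k+3$ over all names.
\end{proof}

We use the machines of~\cite{DLM05}. A machine $\M$ has a finite alphabet
$\Sigma$ containing a blank $\Box$, a finite set $Q$ of states containing $\qi$
and $\qf$, and a transition function
\[
\delta:(Q\setminus\{\qf\})\times\Sigma\longrightarrow
Q\times\Sigma\times\{\leftarrow,\rightarrow,\downarrow\}.
\]
A configuration $(v,a,w,q)$ has tape $vaw$, the head on $a$, and state $q$.
If $\delta(q,a)=(p,b,d)$, the machine overwrites $a$ by $b$, enters $p$, and
moves left, moves right or stays, according to $d$. A blank cell is added when
the head leaves the tape. The initial configuration is $(\varepsilon,a,w,\qi)$
for the input $aw$, and $(\varepsilon,\Box,\varepsilon,\qi)$ for the empty input.

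Let $\Delta\subseteq\Sigma$. We say that $\M$ computes
$f:\Delta^*\to\Delta^*$ in time $g$ if, on each input $u\in\Delta^*$, it reaches
$\qf$ within $g(|u|)$ transitions, and deleting the letters outside $\Delta$
from its tape then leaves $f(u)$. This includes the case in which the final tape
is exactly $f(u)$.

Table~\ref{tab:tm} presents $\M$ as an affine system with names $\Run_q$,
$\Read_q$, $\Left_q$ (for $q\in Q$), $\Wind$ and $\Out$. The variables $l$ and
$r$ hold the visited cells to the left and to the right of the head, nearest
first. The variable $z$ holds the part of the input not yet visited, still in
its original encoding. The alphabet of $\Read_q$ is $\Delta$, and that of the
other names is $\Sigma$. By inspection, each name has exactly one equation per
constructor, and no right side repeats $l$, $r$ or $z$.

\begin{table}[ht]
\caption{The affine system of $\M$. Constructors without a subscript are over
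$\Sigma$.}\label{tab:tm}
\[
\begin{array}{lcll}
\hline
\Run_q\,(a:r)\,l\,z&=&\Run_p\,(b:r)\,l\,z&\text{if }\delta(q,a)=(p,b,\downarrow)\\
&&\Left_p\,l\,(b:r)\,z&\text{if }\delta(q,a)=(p,b,\leftarrow)\\
&&\Run_p\,r\,(b:l)\,z&\text{if }\delta(q,a)=(p,b,\rightarrow)\\
&&\Wind\,r\,(a:l)\,z&\text{if }q=\qf\\
\Run_q\,\nil\,l\,z&=&\Read_q\,z\,l\\[4pt]
\Read_q\,(a:_\Delta z)\,l&=&\Run_q\,(a:\nil)\,l\,z\\
\Read_q\,\nil_\Delta\,l&=&\Run_q\,(\Box:\nil)\,l\,\nil_\Delta\\[4pt]
\Left_q\,(a:l)\,r\,z&=&\Run_q\,(a:r)\,l\,z\\
\Left_q\,\nil\,r\,z&=&\Run_q\,(\Box:r)\,\nil\,z\\[4pt]
\Wind\,(a:r)\,l\,z&=&\Wind\,r\,(a:l)\,z\\
\Wind\,\nil\,l\,z&=&\Out\,l\,z\\[4pt]
\Out\,(a:l)\,z&=&\Out\,l\,(a:_\Delta z)&\text{if }a\in\Delta\\
&&\Out\,l\,z&\text{if }a\notin\Delta\\
\Out\,\nil\,z&=&z\\
\hline
\end{array}
\]
\end{table}

\begin{theorem}\label{thm:tm}
If a Turing machine $\M$ computes $f:\Delta^*\to\Delta^*$ in time $g$, then
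there is a closed term $U$ such that, for every $u\in\Delta^*$,
\[
U\cod{u}_\Delta\red{c}\cod{f(u)}_\Delta\qquad\text{with}\qquad c=O(g(|u|)+1).
\]
\end{theorem}
\begin{proof}
Let the names in Table~\ref{tab:tm} stand for the terms given by
Lemma~\ref{lem:eq}, so that each use of an equation costs at most $K$. Put
$U\equiv\lambda s.\Read_{\qi}\,s\,\nil$. Write $v^R$ for the reverse of $v$.
For $v,w\in\Sigma^*$, $a\in\Sigma$ and $u'\in\Delta^*$, we say that
\[
\Run_q\,\cod{aw}_\Sigma\,\cod{v^R}_\Sigma\,\cod{u'}_\Delta
\qquad\text{\emph{represents}}\qquad(v,a,wu',q),
\]
and call $|vaw|$ the \emph{width} of this term.

\emph{Start.} One affine step and one equation for $\Read$ take
$U\cod{u}_\Delta$ to a term of width $1$ that represents the initial
configuration.

\emph{Transitions.} If $q\ne\qf$, the equation for $\Run_q$ writes the new
letter and changes the state. This completes the transition if the head stays,
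or if it moves right and $w\neq\varepsilon$. After a left move, one equation for
$\Left$ brings under the head the last letter of $v$, or a blank if $v$ is empty.
After a right move with $w=\varepsilon$, the equation for $\Run_p\,\nil$ and one
for $\Read$ bring under the head the first letter of $u'$, or a blank if $u'$ is
empty. In every case at most three equations lead to a term representing the
next configuration, and the width grows by at most one.

\emph{Output.} After $t\le g(|u|)$ transitions we have $q=\qf$ and
$|vaw|\le t+1$. Now $|w|+2$ equations lead, through $\Wind$, to
$\Out\,\cod{(vaw)^R}_\Sigma\,\cod{u'}_\Delta$. A further $|vaw|+1$ equations put
the $\Delta$-letters of $vaw$ in front of $u'$, last letter first, and return
the result. This is $\cod{f(u)}_\Delta$.

In all we have used at most $1+3t+(2t+4)$ equations, so $c\le 1+K(5t+5)$.
\end{proof}

The summand $1$ in the bound matters only when $g(|u|)=0$. Adding the length of
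the initial term gives $\Time(U\cod{u}_\Delta)=O(|u|+g(|u|)+1)$.

\section{Evaluating with Three Tapes}

Terms are presented to a Turing machine as in~\cite{DLM05}, in prefix notation
with binary de~Bruijn indices~\cite{dB72}.

\begin{definition}
The \emph{code} $M^\#$ lists the nodes of $M$ in prefix order, with one
\emph{token} per node. The token is $@$ for an application, $\lambda$ for an
abstraction, and $\var$ for a free variable. For a bound variable it is $\var$
followed by its \emph{index} in binary, that is, by the number of abstractions
strictly between the variable and its binder. The \emph{depth} of a token is
the number of abstractions strictly above its node.
\end{definition}

If $|M|\le n$, all depths and indices are below $n$, so $M^\#$ has $O(n\log n)$
symbols. (We take logarithms to be at least $1$.)

Cut $M^\#$ just before each token of depth $0$, and call the pieces
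\emph{blocks}. Call a token a \emph{slot} if it is a bound variable whose index
is its depth minus one. Equivalently, a slot is a variable bound by the
outermost abstraction above it. For example, the code of
$z((\lambda x.\lambda y.yx)(\lambda w.w))$ has five blocks, shown here with the
slots underlined:
\[
@\;\big|\;\var\;\big|\;@\;\big|\;
\lambda\lambda@\var0\underline{\var1}\;\big|\;\lambda\underline{\var0}.
\]

\begin{lemma}[Redexes as Blocks]\label{lem:blocks}
The redexes of $M$ correspond exactly to the triples of consecutive blocks of
the form $@,\ \lambda B,\ C$ with $C\neq@$. If contracting such a redex gives
$N$, then $N^\#$ is obtained from $M^\#$ by replacing the triple with $B$, and
putting a copy of $C$ in place of each slot of $B$.
\end{lemma}
\begin{proof}
The code of a value is a single block, which does not begin with $@$. The blocks
of an application $PQ$ are $@$, then those of $P$, then those of $Q$. So the
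blocks $@$ of $M^\#$ stand for the applications $PQ$ that lie under no
abstraction. The block after such an $@$ is $P^\#$ if $P$ is a value, and is $@$
otherwise. If $P$ is a value, the block after that is $Q^\#$ if $Q$ is a value,
and is $@$ otherwise. This proves the first claim.

Now let the redex be $(\lambda x.P)V$. Since it lies under no abstraction, the
slots of $B$ are exactly the occurrences of $x$ in $P$. Any other variable of
$P$ or $V$ is of one of two kinds. It may be free in $M$, and then it stays free
and has no index. Or it is bound inside $P$ or inside $V$, and then substitution
changes nothing on the path to its binder. Either way it keeps its token, in
every copy. The tokens outside the redex are also unchanged.
\end{proof}

\begin{lemma}[One Step]\label{lem:step}
There is a three-tape Turing machine that, given $M^\#$, leaves it unchanged and
reports that $M$ is normal if this is so, and otherwise replaces it by $N^\#$
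for some step $M\to N$. It takes $O(n\log n)$ steps, where $n=|M|$ in the first
case and $n=\max\{|M|,|N|\}$ in the second.
\end{lemma}
\begin{proof}
The machine first scans the tokens from left to right. On its second tape it
keeps a stack of binary numbers, initially holding just $0$. On reading a token,
it pops a number $d$, and then
\begin{center}
for $@$ it pushes $d$ twice;\qquad for $\lambda$ it pushes $d+1$;\qquad
for a variable it pushes nothing.
\end{center}
These rules preserve the following invariant: the unread tokens spell a sequence
of subterms of $M$, and the stack lists, from the top, the depths of their roots.
Thus $d$ is the depth of the token being read. The machine flags the token as
the start of a block if $d=0$, and as a slot if it has index $d-1$. With the
third tape as scratch space, copying, incrementing and comparing numbers take
$O(\log n)$ steps per token.

A second scan, which need only remember the first symbols of the last three
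blocks, marks the first triple $@,\lambda B,C$ with $C\ne@$. If there is none,
then $M$ is normal by Lemma~\ref{lem:blocks}. Otherwise the machine copies $C$
to the second tape. On the third tape it writes the text before the triple, then
$B$ with $C$ in place of each slot, then the text after the triple. By
Lemma~\ref{lem:blocks} this is $N^\#$, and it is copied back to the first tape.
In both cases all flags are removed and the other tapes are cleared. Rewinding
$C$ takes no longer than writing it, so everything after the first scan takes
time linear in the lengths of the old and new codes. This is $O(n\log n)$.
\end{proof}

\begin{theorem}\label{thm:eval}
There is a Turing machine $\mathcal R$ with the following behaviour on $M^\#$,
for every term $M$. If $M$ has a normal form $N$ and $T=\Time(M)$, then
$\mathcal R$ outputs $N^\#$ in $O(T^2\log T)$ steps, and in particular in
$O(T^4)$ steps. If $M$ has no normal form, then $\mathcal R$ diverges.
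\end{theorem}
\begin{proof}
$\mathcal R$ repeats the machine of Lemma~\ref{lem:step} until it reports a
normal form. If $M$ has none, this never happens. Otherwise, suppose that $k$
rounds have led from $M$ to $L$ by a reduction of cost $d$. Each step costs at
least $1$, and at least the growth it causes, so $k\le d$ and $|L|\le|M|+d$.
By Proposition~\ref{prop:unique}, $|M|+d\le T$. Hence $k<T$ and $|L|\le T$.
So $\mathcal R$ stops after at most $T$ rounds of $O(T\log T)$ steps each. By
Proposition~\ref{prop:unique} again, the normal form it reaches is $N$.
\end{proof}

\section{Conclusions}

Theorems~\ref{thm:tm} and~\ref{thm:eval} together are the invariance theorem
of~\cite{DLM05}. Each uses one side of the definition of cost. Steps that copy
nothing cost $1$, so equations that only move data are cheap. Steps that enlarge
a term pay for the growth, so a machine can afford to rewrite the whole term in
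every round.

The quartic bound survives even on a single tape. The machine $\mathcal R$ uses
$O(T\log T)$ cells, so the usual one-tape simulation, which sweeps the used
cells a bounded number of times per step~\cite{HU79}, takes $O(T^3\log^2T)$
steps. We have not tried to make these bounds optimal. Like the original
theorem, ours concerns time only.

\end{document}
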